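\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\shpr}{\diamond}
\newcommand{\vep}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Free Rota-Baxter algebras and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ebrahimi-Fard and Guo that the Rota-Baxter words, with their recursive product, form the free Rota-Baxter algebra on an algebra $B$, for any weight and any commutative base ring. We first observe that if $B$ maps to a Rota-Baxter algebra $A$, then the free product of $B$ with the double of $A$ is again a Rota-Baxter algebra. Iterating from $A=0$ gives Rota-Baxter algebras that separate the words, and the product of words inherits its associativity from them. We then deduce the known results on enveloping algebras and on free dendriform algebras.
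\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Rota-Baxter algebra, free product, double product, dendriform algebra, planar tree.

\section{Introduction}

Enveloping algebras of Lie algebras are built from tensor algebras, and enveloping algebras of dendriform algebras are built in the same way from free Rota-Baxter algebras. This paper gives a short proof of the theorem that describes these free algebras, using only the free product of two associative algebras.

\medskip

Fix a scalar $\lambda$. For a linear operator $R$ on an algebra $A$, write
\begin{equation}
x\star y=R(x)y+xR(y)+\lambda xy. \label{eq:star}
\end{equation}
The pair $(A,R)$ is a {\bf Rota-Baxter algebra} of weight $\lambda$ if
\begin{equation}
R(x)R(y)=R(x\star y)\quad\text{for all } x,y\in A. \label{eq:RB}
\end{equation}
The identity comes from Baxter's work in probability~\cite{Ba}. Free commutative Rota-Baxter algebras were described by Rota~\cite{Ro}, Cartier~\cite{Ca}, and Guo and Keigher~\cite{GK}.

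The dendriform dialgebras of Loday~\cite{Lo} and trialgebras of Loday and Ronco~\cite{LR} split an associative product into two or three operations. Every Rota-Baxter algebra carries such structures~\cite{Ag,EF}. To study the adjoint functors, Ebrahimi-Fard and Guo~\cite{EG} constructed the free noncommutative Rota-Baxter algebra on an algebra $B$. Their theorem, on which the rest of~\cite{EG} rests, is Theorem~\ref{thm:free} below.

The difficulty in that theorem is the associativity of a recursively defined product of bracketed words. In~\cite{EG} it is proved by inductions on the depths and breadths of three words, ending with the matching of two sums of eleven terms. The induction is carried over to forests in~\cite{EG2}. Aguiar and Moreira~\cite{AM} treat one generator by means of two mutually recursive products of trees. For one generator and weight one in characteristic zero, Ebrahimi-Fard, Gracia-Bond\'{\i}a and Patras~\cite{EGP} outline a proof that compares leading monomials in an algebra of sequences. Bokut, Chen and Qiu~\cite{BCQ} obtain the basis on a set of generators from a Composition-Diamond lemma, a monomial order and a check of three families of compositions; see also~\cite{GGSZ}.

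The proof given here makes no associativity computation with the recursive product, and it uses no ordering or rewriting of words. If $A$ is a Rota-Baxter algebra, then $\star$ is an associative product, defining the {\bf double} $A_\star$. Our one new step (Proposition~\ref{pp:lift}) is that any homomorphism $B\to A$ makes the free product $B\sqcup A_\star$ a Rota-Baxter algebra. Starting from the zero algebra, we get Rota-Baxter algebras
\[
0\longleftarrow A_0\longleftarrow A_1\longleftarrow A_2\longleftarrow\cdots,
\qquad A_n=B\sqcup (A_{n-1})_\star .
\]
The words of depth at most $n$ are a basis of $A_n$, and each of them evaluates to itself there. So the algebra of words embeds in $\prod_n A_n$, which is associative.

The closest earlier construction that we know is due to Gubarev and Kolesnikov~\cite[Section~2]{GuK}. They obtain free algebras with an arbitrary operator, or with an operator satisfying $R(x)R(y)=0$, as direct limits of iterated free products. In the latter case the second factor is the previous stage with the zero product. For the Rota-Baxter identity they then use Gr\"obner-Shirshov bases. In our tower the second factor has the double product, the maps go downwards, and every stage is itself a Rota-Baxter algebra. The double product (see~\cite{STS,EGP}) and the normal form in a free product (see~\cite{Co}) are classical, and we include their short proofs. Testing normal forms in a concrete model is the method of Rota~\cite{Ro}, and applying a functor to one of its own algebras is familiar from Lambek's fixed point lemma~\cite{La}.

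\medskip

Section~\ref{sec:free} states and proves the theorem, with no appeal to outside results. The last two sections derive the remaining theorems of~\cite{EG} from it: the construction of enveloping algebras in Section~\ref{sec:env}, and the embeddings of free dendriform algebras in Section~\ref{sec:dend}. For another approach to embeddings of dendriform algebras, see~\cite{GuK0}.

\medskip

\noindent
{\bf Notations:} The base ring $\bfk$ is commutative with identity, and $\lambda\in\bfk$ is the weight of all Rota-Baxter algebras. In Sections~\ref{sec:env} and~\ref{sec:dend}, as in the corresponding parts of~\cite{EG}, $\bfk$ is a field. Algebras are associative $\bfk$-algebras; neither they nor their homomorphisms are required to be unitary. The free module on a set $S$ is $\bfk S$.

\section{Free Rota-Baxter algebras generated by an algebra}
\label{sec:free}

Let $(B,\cdot)$ be an algebra with a $\bfk$-basis $X$. We recall the words in \S\ref{ss:words} and their product in \S\ref{ss:prod}, and give the proof in \S\ref{ss:proof}.

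\subsection{Rota-Baxter words}
\label{ss:words}

For a set $Z$, let $\lc Z\rc$ be the set of formal symbols $\lc z\rc$, $z\in Z$. Let $\Lambda(Z)$ be the set of nonempty words $a_1\cdots a_m$ whose {\bf factors} $a_i$ are taken alternately from $X$ and from $\lc Z\rc$, starting with either. There are thus two {\bf types} of factors, which we call {\bf letters} and {\bf brackets}. Put
\[
\frakX_{-1}=\emptyset,\qquad \frakX_n=\Lambda(\frakX_{n-1})\quad (n\geq 0),
\qquad \frakX_\infty=\bigcup_{n}\frakX_n .
\]
Then $\frakX_0=X$. Since $\Lambda$ preserves inclusions, the sets $\frakX_n$ increase, and $\frakX_\infty=\Lambda(\frakX_\infty)$.

\begin{defn}
The elements of $\frakX_\infty$ are the {\bf Rota-Baxter words}. The {\bf depth} $d(u)$ of such a word is the least $n$ with $u\in\frakX_n$.
\end{defn}

If $\lc p\rc$ is a factor of $u$, then $d(p)<d(\lc p\rc)\leq d(u)$.

\subsection{The product and the main theorem}
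\label{ss:prod}

Let $F(B)=\bfk\frakX_\infty$. It contains $B=\bfk X$; call the inclusion $j_B$. Extend bracketing and concatenation multilinearly, and put $R_B(u)=\lc u\rc$.

Let $u=u'a$ and $v=bv'$ be words, where $a$ and $b$ are factors and $u'$, $v'$ may be empty. The product of~\cite{EG} is the bilinear product given by
\begin{equation}
u\shpr v=u'\,(a\shpr b)\,v', \label{eq:junction}
\end{equation}
where
\begin{equation}
a\shpr b=
\begin{cases}
ab & \text{if $a,b$ have different types},\\
a\cdot b & \text{if } a,b\in X,\\
\big\lc\, \lc p\rc\shpr q+p\shpr\lc q\rc+\lambda\, p\shpr q\,\big\rc
 & \text{if } a=\lc p\rc,\ b=\lc q\rc .
\end{cases}
\label{eq:factors}
\end{equation}
This is a recursion on $d(u)+d(v)$, since the three products in the last line have smaller total depth. In the last two cases $a\shpr b$ is a linear combination of factors of the same type as $a$ and $b$, so the words in~(\ref{eq:junction}) are again alternating.

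\begin{theorem}[{Ebrahimi-Fard and Guo~\cite[Theorem~2.6]{EG}}]
\label{thm:free}
For every algebra $B$ with a basis $X$ and every $\lambda\in\bfk$, the following hold.
\begin{enumerate}
\item\label{it:ass} The product $\shpr$ on $F(B)$ is associative.
\item\label{it:rb} $R_B$ is a Rota-Baxter operator of weight $\lambda$ on $(F(B),\shpr)$.
\item\label{it:univ} $F(B)$ is the free Rota-Baxter algebra on $B$: the map $j_B$ is an algebra homomorphism, and for each algebra homomorphism $f$ from $B$ to a Rota-Baxter algebra $A$, exactly one Rota-Baxter homomorphism $\bar f:F(B)\to A$ satisfies $\bar f j_B=f$.
\end{enumerate}
\end{theorem}

Combining this with the universal property of the tensor algebra $T(V)=\bigoplus_{n\geq1}V^{\otimes n}$ gives the version for modules.

\begin{coro}
\label{co:module}
If $V$ is a free $\bfk$-module, then every linear map from $V$ to a Rota-Baxter algebra $A$ extends uniquely to a Rota-Baxter homomorphism $F(T(V))\to A$.
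\end{coro}

\subsection{The proof of Theorem~\ref{thm:free}}
\label{ss:proof}

We begin with the universal property. It does not depend on the associativity of $\shpr$, and so can be used to prove it.

\begin{lemma}
\label{lem:eval}
Let $(A,R)$ be a Rota-Baxter algebra and $f:B\to A$ an algebra homomorphism. There is a unique linear map $\bar f:F(B)\to A$ that extends $f$ and satisfies
\[
\bar f(\lc u\rc)=R(\bar f(u)),\qquad \bar f(u\shpr v)=\bar f(u)\bar f(v).
\]
\end{lemma}

\begin{proof}
A word is the $\shpr$-product of its factors, taken from left to right. So we are forced to set
\[
\bar f(x)=f(x)\ \ (x\in X),\quad \bar f(\lc p\rc)=R(\bar f(p)),\quad
\bar f(a_1\cdots a_m)=\bar f(a_1)\cdots\bar f(a_m),
\]
and these rules define $\bar f$ by recursion on depth. We prove multiplicativity by induction on $d(u)+d(v)$. By~(\ref{eq:junction}) it suffices to show $\bar f(a\shpr b)=\bar f(a)\bar f(b)$. In the first case of~(\ref{eq:factors}) this is the definition of $\bar f$, and in the second it is the hypothesis on $f$. In the third, the induction hypothesis and~(\ref{eq:RB}) give
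\[
\bar f(a\shpr b)=R\big(\bar f(p)\star\bar f(q)\big)
=R(\bar f(p))\,R(\bar f(q))=\bar f(a)\bar f(b).\qedhere
\]
\end{proof}

Next come the two classical constructions.

\begin{lemma}
\label{lem:classical}
\begin{enumerate}
\item\label{it:double} If $(A,R)$ is a Rota-Baxter algebra, then $A_\star=(A,\star)$ is an algebra and $R:A_\star\to A$ is an algebra homomorphism.
\item\label{it:coprod} Let $C$ be an algebra with basis $Z$. Multiply words in $\Lambda(Z)$ by the rules~{\rm(\ref{eq:junction})} and~{\rm(\ref{eq:factors})}, but with the last line of~{\rm(\ref{eq:factors})} replaced by $\lc pq\rc$, where $pq$ is the product in $C$. Then $\bfk\Lambda(Z)$ is an algebra, the {\bf free product} $B\sqcup C$. Any algebra homomorphisms $f:B\to A$ and $g:C\to A$ give an algebra homomorphism $B\sqcup C\to A$ that extends $f$ and sends $\lc c\rc$ to $g(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
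(\ref{it:double}) By~(\ref{eq:star}) and~(\ref{eq:RB}), the injective linear map
\[
x\longmapsto
\begin{pmatrix} R(x)& x\\ 0& R(x)+\lambda x\end{pmatrix}
\]
turns $\star$ into the product of matrices over $A$. Hence $\star$ is associative. The assertion on $R$ is~(\ref{eq:RB}).

(\ref{it:coprod}) To form $(uv)w$ or $u(vw)$, we act once at each end of $v$. Each action either concatenates, or merges two factors of one type into factors of that type. So the order of the two actions is immaterial unless $v$ is a single factor of the same type as both its neighbors, and in that case we use the associativity of $B$ or of $C$. The required map sends a word to the product of the images of its factors. It is multiplicative because $f$ and $g$ are.
\end{proof}

The key step puts the two together.

\begin{prop}
\label{pp:lift}
Let $(A,R)$ be a Rota-Baxter algebra with a basis, and let $f:B\to A$ be an algebra homomorphism. Let $\vep:B\sqcup A_\star\to A$ be the algebra homomorphism given by $f$ and $R$. Then
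\[
R'(u)=\lc \vep(u)\rc
\]
is a Rota-Baxter operator on $B\sqcup A_\star$, and $\vep R'=R\vep$.
\end{prop}

\begin{proof}
We have $\vep R'(u)=\vep(\lc\vep(u)\rc)=R(\vep(u))$. Thus $\vep$ preserves both the product and the operator, and so
\[
R'\big(R'(u)v+uR'(v)+\lambda uv\big)
=\lc\vep(u)\star\vep(v)\rc
=\lc\vep(u)\rc\,\lc\vep(v)\rc=R'(u)R'(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(\ref{it:ass}) Start with $A_{-1}=0$ and the zero map $B\to A_{-1}$. Applying Proposition~\ref{pp:lift} repeatedly, we obtain Rota-Baxter algebras
\[
A_n=B\sqcup (A_{n-1})_\star\qquad(n\geq0),
\]
each containing $B$, and Rota-Baxter homomorphisms $\vep_n:A_n\to A_{n-1}$ compatible with the maps from $B$. By Lemma~\ref{lem:classical}(\ref{it:coprod}) and induction, $A_n$ has the basis $\Lambda(\frakX_{n-1})=\frakX_n$.

Let $e_n:F(B)\to A_n$ be the map of Lemma~\ref{lem:eval}. The uniqueness in that lemma gives $\vep_ne_n=e_{n-1}$. We claim that
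\begin{equation}
e_n(w)=w\quad\text{for all } w\in\frakX_n. \label{eq:fix}
\end{equation}
This is vacuous for $n=-1$. For $n\geq0$, the map $e_n$ fixes letters, and for $p\in\frakX_{n-1}$ induction gives
\[
e_n(\lc p\rc)=\lc\vep_ne_n(p)\rc=\lc e_{n-1}(p)\rc=\lc p\rc .
\]
So $e_n$ fixes each factor of $w$. These factors alternate, so their product in $A_n$ is $w$. This proves~(\ref{eq:fix}).

Now let $t=(u\shpr v)\shpr w-u\shpr(v\shpr w)$ with $u,v,w\in F(B)$, and choose $n$ with $t\in\bfk\frakX_n$. Then $t=e_n(t)$ by~(\ref{eq:fix}), while $e_n(t)=0$ because $e_n$ is multiplicative and $A_n$ is associative.

(\ref{it:rb}) This is the last line of~(\ref{eq:factors}).

(\ref{it:univ}) This is the second line of~(\ref{eq:factors}) together with Lemma~\ref{lem:eval}.
\end{proof}

\begin{exam}
The algebra $A_0$ is $B$ with the zero operator. In $A_1$ we have $\lc x\rc\lc y\rc=\lambda\lc x\cdot y\rc$ for $x,y\in X$. Its operator sends $x$ to $\lc x\rc$ and kills every word that contains a bracket.
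\end{exam}

\section{Enveloping Rota-Baxter algebras of dendriform algebras}
\label{sec:env}

\subsection{Dendriform algebras}

From now on $\bfk$ is a field. A {\bf dendriform trialgebra} is a vector space with bilinear operations $\prec$, $\succ$, $\cdot$, whose sum we denote by $\ast$, such that
\begin{align*}
(x\prec y)\prec z&=x\prec(y\ast z), & (x\succ y)\cdot z&=x\succ(y\cdot z),\\
(x\succ y)\prec z&=x\succ(y\prec z), & (x\prec y)\cdot z&=x\cdot(y\succ z),\\
(x\ast y)\succ z&=x\succ(y\succ z), & (x\cdot y)\prec z&=x\cdot(y\prec z),
\end{align*}
and $\cdot$ is associative. A {\bf dendriform dialgebra} has only $\prec$ and $\succ$, subject to the left column with $\ast$ their sum. By~\cite{Ag,EF}, a Rota-Baxter algebra $(A,R)$ is a trialgebra under
\[
x\prec_R y=xR(y),\qquad x\succ_R y=R(x)y,\qquad x\cdot_R y=\lambda xy,
\]
and is a dialgebra under
\[
x\prec_R y=xR(y)+\lambda xy,\qquad x\succ_R y=R(x)y.
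\]

\subsection{Existence of the enveloping algebra}

Let $D$ be a dialgebra or a trialgebra. Its {\bf universal enveloping Rota-Baxter algebra} is a Rota-Baxter algebra $U$ with a dendriform morphism $\rho:D\to U$ such that every dendriform morphism from $D$ to a Rota-Baxter algebra is $g\rho$ for a unique Rota-Baxter homomorphism $g$. A {\bf Rota-Baxter ideal} is an ideal stable under the operator.

\begin{theorem}
\label{thm:env}
\begin{enumerate}
\item\label{it:envT} Let $J$ be the Rota-Baxter ideal of $F(T(D))$ generated by the elements $x\circ y-x\circ_R y$, where $x,y\in D$ and $\circ$ runs over the operations of $D$. Then $F(T(D))/J$ is the universal enveloping Rota-Baxter algebra of $D$.
\item\label{it:envD} If $D$ is a trialgebra and $\lambda=1$, this algebra is also $F(D,\cdot)/I$, where $I$ is the Rota-Baxter ideal generated by the elements $x\prec y-x\lc y\rc$ and $x\succ y-\lc x\rc y$.
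\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:envT}) By Corollary~\ref{co:module}, Rota-Baxter homomorphisms $F(T(D))\to A$ correspond to linear maps $f:D\to A$. Such a homomorphism kills $J$ exactly when $f$ preserves the operations. Applied to the quotient map, this also shows that the natural map $\rho$ is a dendriform morphism.

(\ref{it:envD}) For $\lambda=1$, a linear map $D\to A$ preserves $\cdot$ exactly when it is an algebra homomorphism on $(D,\cdot)$. Now argue as before, using Theorem~\ref{thm:free}(\ref{it:univ}).
\end{proof}

For dialgebras, (\ref{it:envT}) is~\cite[Theorem~3.5]{EG}. Part~(\ref{it:envD}) is~\cite[Theorem~3.4]{EG}, where the weight is not restricted. Some restriction is needed for that presentation. Take $\lambda=0$ and $D=\bfk x$ with zero operations. Then $x\mapsto t$ is a trialgebra morphism to $t\bfk[t]$ with the zero operator, and $t^2\neq0$, whereas $x\shpr x=0$ in $F(D,\cdot)$. Part~(\ref{it:envT}) covers all weights.

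\section{Free dendriform algebras inside free Rota-Baxter algebras}
\label{sec:dend}

\subsection{Planar trees}

Let $V$ be a vector space with basis $\Omega$. A decorated planar tree is either the leaf $|$ or, in a unique way, a grafting
\[
T=T_0\vee_{x_1}T_1\vee_{x_2}\cdots\vee_{x_m}T_m\qquad(m\geq1,\ x_i\in\Omega)
\]
of smaller trees. It is binary if $m=1$ at every vertex. We identify $x\in\Omega$ with $|\vee_x|$. For such a $T$ and $U=U_0\vee_{y_1}\cdots\vee_{y_n}U_n$, define recursively
\begin{align*}
T\prec U&=T_0\vee_{x_1}\cdots\vee_{x_m}(T_m\ast U),\\
T\succ U&=(T\ast U_0)\vee_{y_1}\cdots\vee_{y_n}U_n,\\
T\cdot U&=T_0\vee_{x_1}\cdots\vee_{x_m}(T_m\ast U_0)\vee_{y_1}\cdots\vee_{y_n}U_n,
\end{align*}
with $|$ acting as the identity for $\ast$. We use the same description of the free dendriform algebras as~\cite{EG}. By Loday and Ronco~\cite{LR}, the trees other than $|$ are a basis of the free trialgebra $\mathbf{DT}(V)$ with these operations. (They treat one generator; the axioms keep the variables in order, so the general case follows by attaching decorations.) By Loday~\cite{Lo}, the binary trees other than $|$ are a basis of the free dialgebra $\mathbf{DD}(V)$, with the first two operations and with $\ast$ their sum.

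\begin{theorem}[{\cite[Theorems~4.1 and~4.5]{EG}}]
\label{thm:embed}
The following dendriform morphisms, induced by the inclusion of $V$, are injective:
\begin{enumerate}
\item\label{it:di} $\mathbf{DD}(V)\to F(V)$, where $\lambda=0$ and $V$ has the zero product;
\item\label{it:tri} $\mathbf{DT}(V)\to F(T(V))$, where $\lambda=1$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:embed}}

Write $\theta$ for either morphism. As $X$ we take $\Omega$ in case~(\ref{it:di}) and the monomials in $\Omega$ in case~(\ref{it:tri}). The formulas above give
\[
T_0\vee_xT_1=(T_0\succ x)\prec T_1,
\]
where an operation with a leaf is omitted. In case~(\ref{it:tri}) they also give
\[
T=(T_0\vee_{x_1}T_1)\cdot(|\vee_{x_2}T_2)\cdot\ldots\cdot(|\vee_{x_m}T_m).
\]
Since $\theta$ is a morphism, it follows that
\begin{equation}
\theta(T)=\lc\theta(T_0)\rc\shpr x_1\shpr\lc\theta(T_1)\rc\shpr\cdots\shpr x_m\shpr\lc\theta(T_m)\rc, \label{eq:theta}
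\end{equation}
where the $i$-th bracket is omitted if $T_i=|$. No two brackets here are adjacent. Adjacent $x_i$ occur only in case~(\ref{it:tri}), and there they multiply to an element of $X$. By induction, $\theta(T)$ is therefore a single Rota-Baxter word. From this word we can read off $x_1,\dots,x_m$, the indices $i$ with $T_i=|$, and the words $\theta(T_i)$ for the other indices. By induction again, the word determines $T$. So $\theta$ sends distinct trees to distinct basis elements. \qed

\medskip

Reading~(\ref{eq:theta}) backwards also identifies the images. A word is of the form $\theta(T)$ precisely when it, and the content of every bracket occurring in it, has among its factors exactly one letter in case~(\ref{it:di}), or at least one letter in case~(\ref{it:tri}). These are the dendriform diwords and triwords of~\cite{EG}.

\end{document}
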